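\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pdeg}{pdeg}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title[Poisson metrics over arbitrary non-compact manifolds]{Poisson metrics on flat vector bundles over arbitrary non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(E,\nabla)$ be a flat vector bundle over any connected non-compact Riemannian manifold. We determine which asymptotic classes of Hermitian metrics on $E$ contain a Poisson metric. The class must contain a metric whose curvature error is integrable and, if the base is recurrent, it must be polystable. These conditions are also sufficient. This extends the theorem of Collins, Jacob and Yau for punctured curves to every dimension and every base. We then prove a Runge theorem for Poisson metrics, which shows that stability ceases to be an obstruction once one end is left free. In particular, every flat bundle over a non-compact manifold admits a harmonic metric.
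\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of canonical metrics on flat bundles when nothing is known about the base except that it is not compact. Throughout, $(M,g)$ is a connected non-compact Riemannian manifold of dimension $m\geq2$, without boundary and not necessarily complete, and $(E,\nabla)\to M$ is a flat complex vector bundle of rank $n$. For a Hermitian metric $H$ on $E$ we put, in a flat frame,
\[
\Theta_H=H^{-1}dH,\qquad K(H)=-\tfrac14\dv\Theta_H .
\]
Given $f\in C^\infty(M,\mathbb R)$, we call $H$ a \emph{Poisson metric} if
\begin{equation}\label{eq:P}
K(H)=fI .
\end{equation}
For $f=0$ the solutions are the harmonic metrics, that is, the equivariant harmonic maps from the universal cover to $GL(n,\mathbb C)/U(n)$. Over a closed manifold they exist exactly when the monodromy is semisimple, by theorems of Donaldson \cite{Do1} and Corlette \cite{Co}. For constant $f$, Collins, Jacob and Yau \cite{CJY}, building on Loftin \cite{Lo}, obtained \eqref{eq:P} by reducing the Hermitian-Yang-Mills equation to the base of a semi-flat torus fibration. In mirror symmetry the singular locus has to be removed from that base. This leaves an incomplete manifold whose geometry at infinity is hard to control, so one wants results that do not depend on it. One consequence of our work is the following.

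\begin{cor}\label{cor:all}
Every flat vector bundle over a connected non-compact Riemannian manifold of dimension at least two admits a solution of \eqref{eq:P}, for every smooth $f$.
\end{cor}

The non-compact theory begins with Simpson \cite{Si1,Si2}, who showed that tame harmonic metrics over a punctured curve correspond to polystable filtered local systems of degree zero. The main theorem of \cite{CJY} concerns a punctured curve with a conformal metric of finite volume. It says that a flat bundle with a parabolic structure has a conformally tame Poisson metric if and only if it is slope polystable. Other results over curves include \cite{BB,DM,Sa}, and complements of complex divisors are treated in \cite{Bi,JZ,Mo1}.

The closest result on Riemannian manifolds is due to Wu and Zhang \cite{WZ}; see \cite{GSZ} for a variant over Gauduchon manifolds. Following Mochizuki \cite{Mo2}, they assume that $M$ carries an integrable weight $\phi$ for which a global mean value inequality holds, and that a background metric satisfies $|K(H_0)|\leq C\phi$. They show that analytic stability then gives a solution at bounded distance from $H_0$. Their uniqueness theorem, and their converse for irreducible connections, need a further assumption on $M$.

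We remove the assumptions on $M$, and replace the pointwise bound on the curvature by integrability. Call $M$ \emph{recurrent} if every bounded subharmonic function is constant, and \emph{transient} otherwise. Put $\chi=0$ in the transient case, and fix a nonzero $0\leq\chi\in C_c^\infty(M)$ in the recurrent case. Let $G$ be the minimal Green operator of $-\Delta+\chi$. A function $v$ is \emph{negligible} if $|v|\leq GF$ for some continuous integrable $F\geq0$. Two metrics are \emph{asymptotic} if their pointwise distance
\[
\dist(H_0,H)=|\log (H_0^{-1}H)|_{H_0}
\]
is negligible. This is an equivalence relation. On a punctured curve, continuous functions of size $o(|\log r|)$ at the punctures are negligible and $|\log r|$ is not. Thus an asymptotic class generalizes a parabolic structure.

Suppose that $K(H_0)-fI$ is integrable. For a flat subbundle $S\subset E$ put
\[
\deg(S,H_0)=\int_M\Tr\big(K(H_0|_S)-fI_S\big)\in[-\infty,\infty).
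\]
We call $(E,H_0)$ \emph{stable} if $\deg(E,H_0)=0$ and $\deg(S,H_0)<0$ for all flat $S\neq0,E$. We call it \emph{polystable} if $\deg(E,H_0)=0$ and $E$ is a direct sum of flat subbundles $S_i$ with each $(S_i,H_0|_{S_i})$ stable. When the volume is finite and $f$ is constant, $\deg(E,H_0)=0$ fixes the constant and the rest is the usual slope condition.

\begin{thm}\label{thm:KH}
Let $H_0$ be a metric on $E$ such that $\Phi_0=K(H_0)-fI$ is integrable.
\begin{enumerate}
\item If $M$ is transient, exactly one Poisson metric is asymptotic to $H_0$.
\item If $M$ is recurrent, there is a Poisson metric asymptotic to $H_0$ if and only if $(E,H_0)$ is polystable. Any two such metrics differ by a flat automorphism, and by a constant factor if $(E,H_0)$ is stable.
\end{enumerate}
Every such solution $H$ satisfies
\begin{equation}\label{eq:est}
\dist(H,H_0)\leq 4G|\Phi_0|+C
\end{equation}
for some constant $C$. If $M$ is recurrent and $G|\Phi_0|$ is bounded, then $h=H_0^{-1}H$ and $h^{-1}$ are bounded and $\nabla h\in L^2$.
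\end{thm}

A Poisson metric itself satisfies the integrability hypothesis, so the theorem decides the existence question for every asymptotic class. Part (1) is a standard argument (compare Ni and Ren \cite{NR}) and is included for completeness. Part (2) contains the existence theorems of \cite{CJY} and \cite{WZ}; see Remark~\ref{rk:old}. It also leads to an algebraic criterion in every dimension. The terms in the next statement are defined in Section~\ref{sec:model}.

\begin{thm}\label{thm:codim}
Let $\overline M$ be a closed connected Riemannian manifold, and let $\Sigma\neq\emptyset$ be a closed submanifold of codimension two with orientable normal bundle. Let $E$ be a flat bundle over $M=\overline M\setminus\Sigma$ with a parabolic structure $\Pi$. There is a metric adapted to $\Pi$ with $K(H)=cI$ for a constant $c$ if and only if $(E,\Pi)$ is slope polystable. In that case $c=\pi\mu(E)/\Vol(M)$, and $H$ is unique up to flat automorphisms.
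\end{thm}

This is known for curves, and the complex case is the subject of the works cited above. It applies equally to the complement of a link in an orientable three-manifold. When $\Sigma$ has singular strata, Theorem~\ref{thm:KH} still applies, but we do not give an algebraic formula for the degree.

It remains to ask what happens when the asymptotics are prescribed only on a part of $M$. Call a closed set $A\subset M$ a \emph{Runge set} if $\partial A$ is compact and no component of $M\setminus A$ is relatively compact. The set $A$ may contain entire ends of $M$.

\begin{thm}\label{thm:Runge}
Let $A\subset M$ be a Runge set, and let $H_0$ solve \eqref{eq:P} in a neighborhood of $A$. For every $\eps>0$ there is a solution $H$ of \eqref{eq:P} on all of $M$ with $\sup_A\dist(H,H_0)\leq\eps$.
\end{thm}

Corollary~\ref{cor:all} is the case $A=\emptyset$. Over a punctured curve, the theorem shows that the local models of \cite{CJY} at all punctures but one can be matched by a global solution, up to an arbitrarily small uniform error, whatever the weights and the monodromy. In rank one, with $A$ compact, it is the approximation theorem of Lax \cite{La} and Malgrange \cite{Ma}. There the condition on $M\setminus A$ is already necessary. In higher rank the equation is nonlinear, and we know of no earlier version of Theorem~\ref{thm:Runge}, or of Corollary~\ref{cor:all} in this generality.

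The paper is arranged as follows. Section~\ref{sec:eq} records the basic identity, and Section~\ref{sec:green} discusses potentials and degree. In Section~\ref{sec:limit} we prove Theorem~\ref{thm:KH}. As in \cite{CJY,Mo2,WZ}, we solve Dirichlet problems on an exhaustion, and if the solutions diverge we extract a destabilizing subbundle by the method of Uhlenbeck-Yau \cite{UY} and Simpson \cite{Si1}. No global $C^0$ estimate is available. We therefore test the equation only against bounded functions of $\log h$, a device borrowed from the theory of scalar equations with $L^1$ data \cite{BG}. Section~\ref{sec:model} deduces Theorem~\ref{thm:codim}.

The last three sections prove Theorem~\ref{thm:Runge} and are independent of Sections~\ref{sec:green}--\ref{sec:model}. In Section~\ref{sec:apriori} we show that a weak approximate solution is close to a true one, with constants that do not depend on its size. This allows the very large approximate solutions constructed in Section~\ref{sec:approx}. For $m\geq3$ we concentrate the curvature in small balls and carry it away along thin tubes, inside which the equation is linear. For $m=2$ tubes have positive capacity, and we use a rapidly oscillating harmonic function instead. Section~\ref{sec:runge} completes the proof.

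\section{The Poisson metric equation and the Dirichlet problem}\label{sec:eq}

All metrics are smooth. Endomorphisms are measured in the Hilbert-Schmidt norm of the background metric unless another metric is indicated, and a dot denotes contraction of one-forms by $g$. We fix an exhaustion $M_1\Subset M_2\Subset\cdots$ of $M$ by connected smooth domains, with $\supp\chi\subset M_1$. We use four known results.

\begin{itemize}
\item[(F1)] If $\Omega\Subset M$ has smooth boundary and $H_0$ is smooth on $\overline\Omega$, there is a harmonic metric, smooth on $\overline\Omega$, which equals $H_0$ on $\partial\Omega$. See \cite{Ha,Do2}, and \cite[Section 3]{WZ} for flat bundles.
\item[(F2)] A sequence of harmonic metrics whose distance from a fixed metric is locally bounded has a subsequence converging in $C^\infty_{loc}$. This follows from Cheng's gradient estimate \cite{Ch} and elliptic regularity.
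\item[(F3)] A harmonic function on a connected manifold which vanishes on a nonempty open set is zero \cite{Ar}. Since $M$ is not compact, $\Delta:C^\infty(M)\to C^\infty(M)$ is onto \cite{Ma}.
\item[(F4)] Let $Z$ be a compact subset of an open set $U\Subset M$, and let $p>0$. If $u\geq0$ is locally Lipschitz and $\Delta u\geq-F$ weakly on $U$, then $\sup_Zu\leq C(\|u\|_{L^p(U)}+\|F\|_{L^\infty(U)})$ with $C=C(Z,U,p)$ \cite[Theorem 4.1]{HL}.
\end{itemize}

We have $K(e^uH)=K(H)-\frac14(\Delta u)I$. By (F3) we can solve $\Delta u=4f$. Multiplying all metrics by $e^u$ preserves distances and turns \eqref{eq:P} into the harmonic metric equation. \emph{Except in Remark~\ref{rk:old} and Section~\ref{sec:model}, we therefore take $f=0$.}

Let $H=H_0e^s$, where $s$ is $H_0$-self-adjoint. At a given point choose an orthonormal eigenbasis of $s$, with eigenvalues $\lambda_a$. For a smooth nondecreasing $\varphi:\mathbb R\to\mathbb R$ put
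\[
\varphi_{ab}=\frac{\varphi(\lambda_a)-\varphi(\lambda_b)}{\lambda_a-\lambda_b},\qquad \gamma(t)=\frac{1-e^{-t}}t\geq\frac1{1+|t|},
\]
with the limiting values where the denominators vanish.

\begin{lem}\label{lem:id}
We have
\begin{equation}\label{eq:E}
\cE_\varphi:=\Tr\big((\Theta_H-\Theta_{H_0})\cdot\nabla\varphi(s)\big)=\sum_{a,b}\gamma(\lambda_a-\lambda_b)\,\varphi_{ab}\,|(\nabla s)_{ba}|^2 .
\end{equation}
If $H$ is harmonic and $\tilde\varphi$ is a primitive of $\varphi$, then
\begin{gather}
\Delta\Tr\tilde\varphi(s)=\cE_\varphi+4\Tr\big(K(H_0)\varphi(s)\big),\label{eq:Lap}\\
\Delta|s|\geq-4|K(H_0)|\quad\text{weakly}.\label{eq:sub}
\end{gather}
If moreover $\varphi(0)=0$ and $s=0$ on the boundary of a smooth domain $\Omega\Subset M$, then
\begin{equation}\label{eq:int}
\int_\Omega\cE_\varphi=-4\int_\Omega\Tr\big(K(H_0)\varphi(s)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $h=e^s$ and $\hat\nabla=\nabla+\Theta_{H_0}$. In a flat frame one checks that $\Theta_H-\Theta_{H_0}=h^{-1}\hat\nabla h$, and that $\hat\nabla s$ is the $H_0$-adjoint of $\nabla s$. For any connection $D$ we have $(D\varphi(s))_{ab}=\varphi_{ab}(Ds)_{ab}$. Hence
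\[
(\Theta_H-\Theta_{H_0})_{ab}=\gamma(\lambda_a-\lambda_b)\overline{(\nabla s)_{ba}},
\]
which gives \eqref{eq:E}. The diagonal entries of $\nabla s$ are real, so also
\[
\Tr\big((\Theta_H-\Theta_{H_0})\varphi(s)\big)=d\Tr\tilde\varphi(s).
\]
Taking the divergence gives \eqref{eq:Lap}, and integrating gives \eqref{eq:int}. For $u=(|s|^2+\eps)^{1/2}$ we have $|du|^2\leq\sum_a|(\nabla s)_{aa}|^2\leq\cE_{\rm id}$. So \eqref{eq:Lap} with $\varphi={\rm id}$ gives $u\Delta u\geq-4|K(H_0)||s|$. Let $\eps\to0$.
\end{proof}

\section{Green potentials, degree, and the Chern-Weil formula}\label{sec:green}

Let $L=-\Delta+\chi$, and let $G_j$ be its Dirichlet Green operator on $M_j$. The kernels of the $G_j$ are symmetric and increase to that of $G$. In the recurrent case the limit is finite because $G_j\chi\leq1$. There $1-G\chi$ is a bounded nonnegative solution of $Lz=0$. It is thus subharmonic, hence constant, hence zero. So
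\begin{equation}\label{eq:Gchi}
G\chi=1,\qquad \int_M\chi\,GF=\int_MF\qquad(M\text{ recurrent}).
\end{equation}
In particular bounded functions are negligible when $M$ is recurrent. In both cases, the maximum principle shows that $G(x,y)$ is bounded for $x$ in a compact set and $y$ outside a larger one. Thus $GF$ is finite and continuous when $F$ is continuous and integrable. The resolvent identity shows that negligibility does not depend on the choice of $\chi$.

\begin{lem}\label{lem:pot}
Let $F\geq0$ be continuous and integrable.
\begin{itemize}
\item[(a)] If $u\geq0$ is continuous and negligible, and $\Delta u\geq-F$, then $u\leq GF+\sup_{\supp\chi}u$. The last term is read as $0$ if $M$ is transient.
\end{itemize}
Now let $M$ be recurrent.
\begin{itemize}
\item[(b)] If $v$ is smooth and negligible, and $\Delta v\geq-F$, then $\Delta v\in L^1$ and $\int\Delta v=0$.
\item[(c)] If $v\geq0$ is smooth, $\Delta v\in L^1$ and $\int\Delta v=0$, then $v$ is negligible.
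\item[(d)] Every smooth integrable function of integral zero is the Laplacian of a smooth negligible function.
\end{itemize}
\end{lem}

\begin{proof}
Let $F'\geq0$ be continuous and integrable. The function $GF'-G_jF'$ is $L$-harmonic in $M_j$, equals $GF'$ on $\partial M_j$, and tends to zero as $j\to\infty$. By the maximum principle,
\begin{equation}\label{eq:max}
Lz\leq0\ \text{ and }\ z\leq GF'\quad\Longrightarrow\quad z\leq0 .
\end{equation}

(a) Apply \eqref{eq:max} to $z=u-GF-(\sup_{\supp\chi}u)G\chi$.

(b) Let $|v|\leq GF'$. Write $Lv=Q-P$, where $P=\Delta v+F\geq0$ and $Q=F+\chi v$. The maximum principle gives $|v-G_jLv|\leq GF'-G_jF'$ on $M_j$. In the limit $GP=GQ-v$. Multiply by $\chi$ and integrate. By \eqref{eq:Gchi} we get $\int P=\int Q-\int\chi v=\int F$.

(c) The function $z=v-GLv$ is $L$-harmonic and $-z\leq G|Lv|$, so $z\geq0$ by \eqref{eq:max}. Also $\int\chi z=\int\chi v-\int Lv=0$. The strong maximum principle gives $z=0$, so $v\leq G|Lv|$.

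(d) Call the function $q$. We have $\Delta(-Gq)=q-\chi Gq$, and $\int\chi Gq=0$. So we may assume that $q$ has compact support. For large $j$ solve $\Delta v_j=q$ on $M_j$ with Neumann boundary conditions and $\int\chi v_j=0$. We have $\int|dv_j|^2=-\int qv_j$. The Poincar\'e inequality on fixed domains then bounds $v_j$ in $W^{1,2}_{loc}$, hence in $C^\infty_{loc}$. By the maximum principle and Hopf's lemma, $|v_j|$ attains its maximum on $\supp q$. A subsequence therefore converges to a bounded solution.
\end{proof}

Let $P$ be the $H$-orthogonal projection onto a flat subbundle $S$. The Chern-Weil formula \cite[Section 4]{CJY} reads
\begin{equation}\label{eq:CW}
K(H|_S)=PK(H)P-\tfrac14\nabla P\cdot(\nabla P)^\dagger .
\end{equation}
To check it, take a flat frame adapted to $S$ with $H=I$ at the given point. There $-4K(H)=\Delta H-dH\cdot dH$, and $\nabla P$ is the upper right block of $dH$. If $K(H)$ is integrable, it follows that
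\begin{equation}\label{eq:deg}
\deg(S,H)=\int_M\Tr(PK(H))-\tfrac14|\nabla P|^2 ,
\end{equation}
and that $K(H|_S)$ is integrable whenever this degree is finite.

\begin{prop}\label{prop:deg}
Let $M$ be recurrent, and let $H,H'$ be asymptotic metrics with integrable curvature. Then $\deg(S,H)=\deg(S,H')$ for every flat subbundle $S$. If $H'$ is harmonic, then $(E,H)$ is polystable.
\end{prop}

\begin{proof}
By symmetry we may assume $\deg(S,H)>-\infty$. The function $v=\log(\det H'|_S/\det H|_S)$ satisfies $|v|\leq n\dist(H,H')$ and
\[
\Delta v=4\Tr K(H|_S)-4\Tr K(H'|_S).
\]
By \eqref{eq:CW} the right side is bounded below by a continuous integrable function. Lemma~\ref{lem:pot}(b) shows that the degrees agree.

If $H'$ is harmonic, \eqref{eq:deg} gives $\deg(S,H')\leq0$, with equality only if $\nabla P=0$. In that case $E=S\oplus S^\perp$ is a flat splitting, and $H'$ is harmonic on both summands. By induction on the rank $(E,H')$ is polystable, and hence so is $(E,H)$.
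\end{proof}

\section{Passing to the limit and the proof of Theorem~\ref{thm:KH}}\label{sec:limit}

Write $K_0=K(H_0)$, and assume that it is integrable. By (F1), let $H_j=H_0e^{s_j}$ be harmonic on $M_j$ with $s_j=0$ on $\partial M_j$. Put $\ell_j=\sup_{\supp\chi}|s_j|$, which is $0$ in the transient case. By \eqref{eq:sub} we have $L|s_j|\leq4|K_0|+\ell_j\chi$, so
\begin{equation}\label{eq:sj}
|s_j|\leq4G|K_0|+\ell_j\quad\text{on }M_j .
\end{equation}

\begin{prop}\label{prop:blow}
Suppose that $\Tr K_0=0$ and $\ell_j\to\infty$. Then there is a flat subbundle $S\neq0,E$ with $\deg(S,H_0)\geq0$.
\end{prop}

\begin{proof}
The function $\Tr s_j$ is harmonic with zero boundary values, so it vanishes. Put $\sigma_j=s_j/\ell_j$. By \eqref{eq:sj}, on any compact set we have $|\sigma_j|\leq2$ and $\ell_j\geq1$ for large $j$.

\emph{Step 1: a limit with constant eigenvalues.} Take $\varphi(t)=\tanh(t/\ell_j)$. By \eqref{eq:int}, $\int_{M_j}\cE_\varphi\leq4\sqrt n\|K_0\|_{L^1}$. Where $|\sigma_j|\leq2$ we have $\varphi_{ab}\geq c/\ell_j$ and $\gamma(\lambda_a-\lambda_b)\geq c/\ell_j$, while $\gamma(0)=1$. There, with a new absolute constant $c>0$,
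\[
\cE_\varphi\geq c|\nabla\sigma_j|^2+c\,\ell_j\sum_a|(\nabla\sigma_j)_{aa}|^2 .
\]
After passing to a subsequence, $\sigma_j\to\sigma$ weakly in $W^{1,2}_{loc}$ and almost everywhere. The second term shows that $d\Tr\sigma_j^p\to0$ in $L^2_{loc}$ for each integer $p\geq1$. So the eigenvalues of $\sigma$ are constant. By \eqref{eq:sub} and (F4),
\[
1=\sup_{\supp\chi}|\sigma_j|\leq C\big(\|\sigma_j\|_{L^1(M_1)}+\ell_j^{-1}\big),
\]
so $\sigma\neq0$. Since $\Tr\sigma=0$, the least eigenvalue $\nu$ of $\sigma$ is negative and is not the only one.

\emph{Step 2: the lowest eigenspace.} Choose $\delta>0$ such that $\nu+3\delta$ is less than $0$ and less than all other eigenvalues. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\nu+\delta]$ and to $0$ on $[\nu+2\delta,\infty)$. Then $P_j=\psi(\sigma_j)$ converges, weakly in $W^{1,2}_{loc}$ and almost everywhere, to the orthogonal projection $P$ onto the $\nu$-eigenspace of $\sigma$. Now take $\varphi(t)=-\psi(t/\ell_j)$, so that $\varphi(0)=0$. By \eqref{eq:int} and dominated convergence,
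\begin{equation}\label{eq:lim}
\int_{M_j}\cE_\varphi=4\int_{M_j}\Tr(K_0P_j)\longrightarrow4\int_M\Tr(K_0P).
\end{equation}
Let $Z_j\subset M_j$ be the set where $\sigma_j$ has no eigenvalue in $[\nu+\delta,\nu+2\delta]$. Then $1_{Z_j}\to1$ almost everywhere. On $Z_j$ the eigenvalues of $s_j$ fall into a low group and a high group, at distance at least $\delta\ell_j$. The coefficient $\varphi_{ab}$ vanishes within a group and equals $|\lambda_a-\lambda_b|^{-1}$ otherwise. So on $Z_j$ formula \eqref{eq:E} becomes
\[
\cE_\varphi=\sum_{a,b}|1-e^{\lambda_b-\lambda_a}|\,|(\nabla P_j)_{ba}|^2 .
\]
The entries with $a$ low and $b$ high make up $(I-P_j)\nabla P_j$. Hence on $Z_j$
\[
\cE_\varphi\geq(1-e^{-\delta\ell_j})|\nabla P_j|^2,\qquad \cE_\varphi\geq(e^{\delta\ell_j}-1)|(I-P_j)\nabla P_j|^2 .
\]
Everywhere else $\cE_\varphi\geq0$. The forms $1_{Z_j}\nabla P_j$ and $1_{Z_j}(I-P_j)\nabla P_j$ converge weakly in $L^2_{loc}$ to $\nabla P$ and $(I-P)\nabla P$. From \eqref{eq:lim} we conclude that
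\begin{equation}\label{eq:weak}
(I-P)\nabla P=0,\qquad\int_M|\nabla P|^2\leq4\int_M\Tr(K_0P).
\end{equation}

\emph{Step 3: regularity} (compare \cite{Lo}). Work in a flat frame over a ball, and let $*$ denote the conjugate transpose. The Euclidean orthogonal projection onto the image of $P$ is $P'=P(I+P-P^*)^{-1}$, which lies in $W^{1,2}\cap L^\infty$. Differentiate $P'=PP'$ and use $dP=P\,dP$. This shows that $dP'$ takes values in the image of $P$, so $dP'=P'dP'$. Taking adjoints, $dP'=dP'P'$. Then $dP'=d(P'^2)=2dP'$, and $P'$ is constant. So $P$ is almost everywhere the orthogonal projection onto a smooth flat subbundle $S\neq0,E$. By \eqref{eq:deg} and \eqref{eq:weak}, $\deg(S,H_0)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KH}]
\emph{Existence.} If $\ell_j$ has a bounded subsequence, then \eqref{eq:sj} and (F2) give a harmonic metric asymptotic to $H_0$. This settles the transient case, so let $M$ be recurrent.

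Suppose first that $(E,H_0)$ is stable. By Lemma~\ref{lem:pot}(d) there is a negligible $v$ with $\Delta v=\frac4n\Tr K_0$. Replacing $H_0$ by $e^vH_0$, we may assume $\Tr K_0=0$; the degrees do not change, by Proposition~\ref{prop:deg}. Proposition~\ref{prop:blow} then shows that $\ell_j$ has a bounded subsequence.

Next let $E=S_1\oplus\dots\oplus S_k$ be polystable, and put $H_1=\bigoplus H_0|_{S_i}$. The stable case, applied to each summand, gives a harmonic metric asymptotic to $H_1$. It remains to see that $H_1$ is asymptotic to $H_0$. The function $v=\log(\det H_1/\det H_0)$ is nonnegative, $\Delta v$ is integrable, and
\[
\int\Delta v=4\deg(E,H_0)-4\sum\deg(S_i,H_0)=0 .
\]
So $v$ is negligible by Lemma~\ref{lem:pot}(c). The eigenvalues of $H_1^{-1}H_0$ are at most $k$, and their product is $e^{-v}$. Hence $\dist(H_0,H_1)\leq C(1+v)$, as required. The necessity of polystability is Proposition~\ref{prop:deg}.

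\emph{Estimates.} Inequality \eqref{eq:est} follows from \eqref{eq:sub} and Lemma~\ref{lem:pot}(a). Let $M$ be recurrent and $G|K_0|$ bounded, so that $s=\log h$ is bounded. Apply Lemma~\ref{lem:pot}(b) to $\Tr e^s$, using \eqref{eq:Lap}. This shows that $\cE_{\exp}$ is integrable, and $\cE_{\exp}\geq c|\nabla h|^2$.

\emph{Uniqueness.} Let $H$ and $He^s$ be two solutions. Then $|s|$ is subharmonic and negligible. By Lemma~\ref{lem:pot}(a) it is zero if $M$ is transient, and bounded if $M$ is recurrent. In the latter case $\Tr e^s$ is bounded and $\Delta\Tr e^s=\cE_{\exp}\geq0$. Hence $\cE_{\exp}=0$ and $\nabla s=0$, and the two metrics differ by the flat automorphism $e^{s/2}$. The eigenbundles of $s$ are flat and $H$-orthogonal. They have degree zero for $H$, and therefore for $H_0$. If $(E,H_0)$ is stable there is only one of them.
\end{proof}

\begin{rk}\label{rk:old}
A punctured curve is recurrent for every conformal metric. The model metric $H_0$ of \cite[Theorem 5.1]{CJY} is Poisson near the punctures, so $\Phi_0$ has compact support and $G|\Phi_0|$ is bounded. Theorem~\ref{thm:KH} then gives a solution with $h,h^{-1}$ bounded and $\nabla h\in L^2$. These are the hypotheses from which tameness is deduced in \cite[Theorem 6.1]{CJY}.

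The assumption of \cite{Mo2,WZ} concerns bounded functions $u\geq0$. It says that $\Delta u\geq-B\phi$ implies $\sup u\leq C(B)(1+\int u\phi)$, and that $\Delta u\geq0$ implies $\Delta u=0$. The second condition, applied to $u$ and $u^2$, makes $M$ recurrent. If $|\Phi_0|\leq B\phi$, apply the first to $u=G_j|\Phi_0|$, extended by zero. Splitting the integral at a compact set outside which $\int\phi$ is small, we see that $G|\Phi_0|$ is bounded. So the existence theorem of \cite{WZ} is the special case $f=\frac1n\Tr K(H_0)$ of the bounded part of Theorem~\ref{thm:KH}.
\end{rk}

\section{A model metric in codimension two}\label{sec:model}

Let $M=\overline M\setminus\Sigma$ be as in Theorem~\ref{thm:codim}. It is recurrent, since $\Sigma$ has zero capacity. Let $r$ be the distance to $\Sigma$, and put $t=-\log r$. Each component $\Sigma_\alpha$ has a punctured tubular neighborhood $U_\alpha=(0,r_0)\times Y_\alpha$, where $Y_\alpha$ is the unit normal circle bundle. We identify the fibers of $E$ along each normal ray by parallel transport.

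Following Simpson \cite{Si2}, a \emph{parabolic structure} $\Pi$ is a finite decreasing filtration $(F^w)_{w\in\mathbb R}$ of each $E|_{U_\alpha}$ by flat subbundles. For a flat subbundle $S$, with the induced filtrations, put
\[
\pdeg S=\sum_\alpha\Vol(\Sigma_\alpha)\sum_ww\,\rank\mathrm{Gr}^w(S|_{U_\alpha}),\qquad\mu(S)=\frac{\pdeg S}{\rank S},
\]
where a point has volume one. The bundle is \emph{slope stable} if $\mu(S)<\mu(E)$ for all flat $S\neq0,E$. It is \emph{slope polystable} if it is a flat direct sum of slope stable subbundles of slope $\mu(E)$.

Choose a smooth splitting $E=\bigoplus E_w$ of the filtration over $Y_\alpha$, and metrics $H_w$ on the summands. Put $H_\Pi=\bigoplus r^{2w}H_w$. Other choices give a metric at bounded distance from this one. A metric $H$ is \emph{adapted} to $\Pi$ if $\dist(H,H_\Pi)=o(t)$, uniformly as $r\to0$.

\begin{prop}\label{prop:model}
There is a metric $H_0$ on $E$ which, near $\Sigma$, satisfies $\dist(H_0,H_\Pi)=O(\log t)$ and $|K(H_0)|=O(r^{-2}t^{-2})$. Moreover $\int_M\Tr K(H_0|_S)=\pi\pdeg S$ for every flat subbundle $S$.
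\end{prop}

\begin{proof}
Fix $\alpha$. Refine the filtration to a flat filtration whose successive quotients $V_1,\dots,V_l$ are irreducible, where $V_1$ is a subbundle. Their weights satisfy $w_1\geq\dots\geq w_l$. Split this filtration smoothly over $Y_\alpha$. Then $\nabla=\nabla^0+B$, where $\nabla^0$ is the sum of the flat connections on the $V_i$, and $B$ is a one-form on $Y_\alpha$ mapping $V_j$ into $\bigoplus_{i<j}V_i$.

The circle fiber is central in $\pi_1(Y_\alpha)$, so by Schur's lemma its holonomy on $V_i$ is a scalar. Parallel transport along the circles, multiplied by a suitable $e^{\beta_i\theta}$, therefore defines a circle action on $V_i$. Let $H_i$ be an invariant metric. Then $\Theta_{H_i}(\partial_\theta)$ is a constant scalar. Put
\[
H_0=\bigoplus_ir^{2w_i}t^{4i}H_i
\]
near $\Sigma_\alpha$, and extend it arbitrarily to $M$. The bound on $\dist(H_0,H_\Pi)$ is clear. We have
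\[
\Theta_{H_0}=\Theta^0-B-B^\dagger,\qquad\Theta^0=\bigoplus_i\big(\Theta_{H_i}+(4i/t-2w_i)\,dt\big).
\]
Use polar Fermi coordinates $(t,\theta,z)$, where $z\in\Sigma_\alpha$. In them $g^{tt}=r^{-2}$, $g^{\theta\theta}=r^{-2}+O(1)$, the mixed entries involving $t$ vanish, and the remaining entries are $O(1)$. The volume density is $r^2(1+O(r))$ times that of $\Sigma_\alpha$. These expansions can be differentiated. So for an endomorphism valued one-form $J$ whose components and their first covariant derivatives are bounded,
\begin{equation}\label{eq:fermi}
r^2\dv J=\nabla_tJ_t+\nabla_\theta J_\theta+O(r).
\end{equation}
A fixed homomorphism $V_j\to V_i$ with $i<j$ has $H_0$-norm $O(r^{w_i-w_j}t^{2(i-j)})$, which is $O(t^{-2})$. So the components of $B$ and $B^\dagger$ and their derivatives are $O(t^{-2})$. Also $\nabla^0_\theta\Theta^0_\theta=0$ and $\nabla^0_t\Theta^0_t=O(t^{-2})$. The bound on $K(H_0)$ now follows from \eqref{eq:fermi}. In particular $K(H_0)$ is integrable.

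Let $\tau$ be a local flat generator of $\det S\subset\Lambda^{\rank S}E$. Then $\Tr K(H_0|_S)=-\frac14\Delta\log|\tau|^2$. Along a normal ray, $|\tau|^2$ is a finite sum of terms $c\,e^{-2Wt}t^p$ with $c>0$. The least exponent $W$ which occurs is $W_\alpha=\sum_ww\rank\mathrm{Gr}^w(S|_{U_\alpha})$. Thus $\partial_t\log|\tau|^2$ is uniformly bounded and tends to $-2W_\alpha$ on each ray. Apply the divergence theorem on $\{r\geq\rho\}$ and let $\rho\to0$. The component $\Sigma_\alpha$ contributes $\frac14\cdot2W_\alpha\cdot2\pi\Vol(\Sigma_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Take $f=c$ and the metric $H_0$ just constructed. Then
\[
\deg(S,H_0)=\pi\pdeg S-c\Vol(M)\rank S .
\]
So $(E,H_0)$ is polystable exactly when $c=\pi\mu(E)/\Vol(M)$ and $(E,\Pi)$ is slope polystable. By Theorem~\ref{thm:KH}, it suffices to show that a Poisson metric $H$ is adapted if and only if it is asymptotic to $H_0$.

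Let $H$ be adapted. Then $\dist(H,H_0)\leq v$ for a smooth function $v$ which near $\Sigma$ has the form $\beta(t)$, with $\beta$ increasing and concave and $\beta'\to0$. By \eqref{eq:fermi}, $r^2\Delta v=\beta''+O(r)$. Hence $\Delta v$ is integrable, and its integral is zero because $\beta'\to0$. So $v$ is negligible by Lemma~\ref{lem:pot}(c).

Conversely, $r^2\Delta\log t=-t^{-2}+O(r)$. So a large multiple of $\log t$ is an upper barrier near $\Sigma$ for all the functions $G_j|\Phi_0|$, and $G|\Phi_0|=O(\log t)$. If $H$ is asymptotic to $H_0$, then \eqref{eq:est} gives $\dist(H,H_\Pi)=O(\log t)$.
\end{proof}

\section{An a priori estimate for approximate solutions}\label{sec:apriori}

A metric $H$ is harmonic when its current $\Theta_H$ is divergence free. We relax this by allowing the current to be a separate unknown. For a metric $H$ and a smooth $\mathrm{End}(E)$-valued one-form $J$, define the \emph{defect}
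\[
\cD_\Omega(H,J)=\int_\Omega|J-\Theta_H|_H^2+|\dv J|_H .
\]
No self-adjointness is required of $J$. When $m=2$ the defect is conformally invariant.

\begin{prop}\label{prop:stab}
Let $\Omega\subset\Omega'\Subset M$ be open sets with smooth boundary, with $\Omega$ connected. Suppose that a nonempty union $\Gamma$ of components of $\partial\Omega$ lies in $\partial\Omega'$. Let $(\tilde H,J)$ be smooth on $\overline{\Omega'}$, with $\cD=\cD_{\Omega'}(\tilde H,J)\leq1$. If $H$ is harmonic on $\Omega'$, smooth on $\overline{\Omega'}$, and equal to $\tilde H$ on $\partial\Omega'$, then
\[
\int_\Omega\dist(H,\tilde H)^{1/2}\leq C\cD^{1/4},
\]
where $C$ depends only on $(\Omega,g)$, $\Gamma$ and $n$.
\end{prop}

\begin{proof}
Write $H=\tilde He^s$, and take all norms with respect to $\tilde H$. For $k>0$ let $\varphi(t)=k\tanh(t/k)$. Then $0\leq\varphi_{ab}\leq\min(1,2k/|\lambda_a-\lambda_b|)$, so that
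\[
\varphi_{ab}\leq\frac{1+2k}{1+|\lambda_a-\lambda_b|}\leq(1+2k)\gamma(\lambda_a-\lambda_b).
\]
By \eqref{eq:E} this gives the first of the inequalities
\begin{equation}\label{eq:two}
|\nabla\varphi(s)|^2\leq(1+2k)\cE_\varphi,\qquad\big|d|\varphi(s)|\big|^2\leq\cE_\varphi .
\end{equation}
The second holds because $d|\varphi(s)|^2=2\sum_a\varphi(\lambda_a)\varphi'(\lambda_a)(\nabla s)_{aa}$ and $0\leq\varphi'\leq1$.

Put $X=\int_{\Omega'}\cE_\varphi$. Since $\dv\Theta_H=0$ and $\varphi(s)=0$ on $\partial\Omega'$, integration by parts gives
\[
X=\int_{\Omega'}\Tr\big((J-\Theta_{\tilde H})\cdot\nabla\varphi(s)\big)+\Tr\big((\dv J)\varphi(s)\big)\leq\sqrt{(1+2k)\cD X}+\sqrt n\,k\cD .
\]
Hence $X\leq C(1+k)\cD$. The function $|\varphi(s)|$ vanishes on $\Gamma$. By \eqref{eq:two} and the Poincar\'e inequality, $\int_\Omega|\varphi(s)|^2\leq C(1+k)\cD$. Where $|s|>k$ we have $|\varphi(s)|\geq c(n)k$, so
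\[
\Vol\big(\Omega\cap\{|s|>k\}\big)\leq C\cD(k^{-1}+k^{-2}).
\]
Integrating against $\frac12k^{-1/2}dk$, we get $\int_\Omega|s|^{1/2}\leq k_0^{1/2}\Vol(\Omega)+C\cD k_0^{-3/2}$ for every $0<k_0\leq1$. Take $k_0=\cD^{1/2}$.
\end{proof}

\section{Approximate solutions on open manifolds}\label{sec:approx}

The following proposition is the main step in the proof of Theorem~\ref{thm:Runge}.

\begin{prop}\label{prop:approx}
Let $\Omega\Subset M$ and $W\subset M$ be open, and suppose that every component of $W$ meets $M\setminus\overline\Omega$. Let $H_0$ be a metric on $E$ with $K(H_0)=0$ on $\Omega\setminus W$. For every $\eps>0$ there is a pair $(H,J)$, smooth near $\overline\Omega$ and equal to $(H_0,\Theta_{H_0})$ outside $W$, with $\cD_\Omega(H,J)<\eps$.
\end{prop}

Write $\Theta_0=\Theta_{H_0}$ and $F=\dv\Theta_0$. Note that $F$ is $H_0$-self-adjoint. By Vitali's covering theorem there are finitely many disjoint closed geodesic balls $B_i\subset\Omega\cap W$, with radii as small as we like, such that
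\begin{equation}\label{eq:vitali}
\int_{\Omega\setminus\bigcup B_i}|F|<\eps/2 .
\end{equation}

We also need an elementary fact. Given finitely many disjoint small closed balls in $\Omega\cap W$, there are disjoint smooth embedded arcs $\Gamma_i\subset W$ such that $\Gamma_i$ leaves the boundary of the $i$th ball transversally, meets the balls nowhere else, and ends outside $\overline\Omega$. Indeed, the arcs can be chosen one after another. Removing a ball, with or without an arc attached, does not disconnect a manifold of dimension at least two, and the part of each component of $W$ outside $\overline\Omega$ is never used up.

\begin{proof}[Proof of Proposition~\ref{prop:approx} when $m\geq3$]
\emph{Step 1: concentrating the curvature.} Let $B_i$ have center $x_i$ and radius $\delta$, and let $r$ be the distance to $x_i$. Choose a flat frame on $B_i$ which is unitary at $x_i$, and let $F_i$ be the constant Hermitian matrix $F(x_i)$. Put $\rho=\delta^{2m/(2m-3)}$. As $\delta\to0$,
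\begin{equation}\label{eq:scales}
\rho=o(\delta),\qquad\rho^{m-1}=o(\delta^m),\qquad\delta^{2m}\rho^{2-m}=o(\delta^m).
\end{equation}
Let $b_i=\{r<\rho\}$. Choose smooth radial functions as follows.
\begin{itemize}
\item $0\leq\zeta\leq1$ vanishes near $\overline{b_i}$, equals $1$ for $r\geq2\rho$, and has $|d\zeta|\leq C/\rho$.
\item $0\leq\eta\leq1$ is supported in $\{r<\delta\}$ and equals $1$ for $r\leq\delta-\delta^2$.
\item $0\leq\mu_i\leq C\delta^m\rho^{-m}$ is supported in $b_i$, is constant near $x_i$, and has the same Euclidean integral as $\eta$ in normal coordinates.
\end{itemize}
The one-form
\[
Y=\Big(r^{1-m}\int_0^r(\mu_i-\eta)(\tau)\,\tau^{m-1}d\tau\Big)dr
\]
is smooth and supported in $\{r<\delta\}$. It satisfies
\[
|Y|\leq C\delta^m\max(r,\rho)^{1-m},\qquad\dv Y=\mu_i-\eta+O(r|Y|).
\]
On $B_i$ put
\[
H_1=\zeta H_0+(1-\zeta)I,\qquad J_1=\zeta\Theta_0+F_iY ,
\]
and outside the balls put $(H_1,J_1)=(H_0,\Theta_0)$. Since $H_0=I+O(r)$, the form $\Theta_{H_1}$ is bounded independently of $\delta$. Hence
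\[
\int_{B_i}|J_1-\Theta_{H_1}|^2\leq C\rho^m+C\delta^{2m}\rho^{2-m}.
\]
We also have $\dv J_1-\mu_iF_i=\zeta F-\eta F_i+d\zeta\cdot\Theta_0+O(r|Y|)$ and $F=F_i+O(\delta)$. Hence
\[
\int_{B_i}|\dv J_1-\mu_iF_i|\leq C\delta^{m+1}+C\rho^{m-1}.
\]
By \eqref{eq:scales} both integrals are $o(\Vol B_i)$, uniformly in the center. If the balls are small enough, \eqref{eq:vitali} now gives $\cD'(H_1,J_1)<\eps$, where
\[
\cD'(H,J)=\int_\Omega|J-\Theta_H|_H^2+\Big|\dv J-\sum_i\mu_iF_i\Big|_H .
\]
From here on the balls are fixed. On $b_i$ we have $H_1=I$ and $J_1=F_iY$.

\emph{Step 2: attaching tubes.} Choose arcs $\Gamma_i$ for the balls $\overline{b_i}$. The flat frame on $b_i$ extends to a simply connected neighborhood $T_i\subset W$ of $\overline{b_i}\cup\Gamma_i$, and we take the $T_i$ disjoint. Since $m\geq3$, arcs have zero capacity. So there is a smooth $0\leq\zeta'\leq1$ which vanishes near the arcs, such that $1-\zeta'$ has compact support in $\bigcup T_i$, and such that $\int|d\zeta'|^2$ and the volume of that support are as small as we like. On $T_i$, in the extended frame, put
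\[
H_2=\zeta'H_1+(1-\zeta')I,\qquad J_2=\zeta'J_1,
\]
and leave the pair unchanged elsewhere. On $\supp(1-\zeta')$ the integrand of $\cD'(H_2,J_2)$ is at most $C(1+|d\zeta'|^2)$, with $C$ independent of $\zeta'$. So we can arrange that $\cD'(H_2,J_2)<\eps$.

Let $V_i$ be the union of $b_i$ with a connected open neighborhood of $\Gamma_i$ on which $\zeta'=0$. Then $V_i$ is connected and meets $M\setminus\overline\Omega$. On $V_i$ we have $H_2=I$ and $J_2=F_iY_i$ for a real one-form $Y_i$.

\emph{Step 3: removing the sources.} We claim that the functions $\Delta w$, with $w\in C_c^\infty(V_i,\mathbb R)$, are dense in $L^1(V_i\cap\Omega)$. This is the duality argument of \cite{La,Ma}. If $\psi\in L^\infty(V_i\cap\Omega)$ annihilates them, then its extension by zero is harmonic on $V_i$. It vanishes on $V_i\setminus\overline\Omega$, so it is zero by (F3).

We can thus choose $w_i\in C_c^\infty(V_i,\mathbb R)$ with $\|\Delta w_i+\mu_i\|_{L^1(\Omega)}$ as small as we like. On $V_i$ put
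\[
H=e^{w_iF_i},\qquad J=J_2+F_i\,dw_i ,
\]
and elsewhere put $(H,J)=(H_2,J_2)$. On $V_i$ we have $\Theta_H=F_i\,dw_i$, so
\[
J-\Theta_H=F_iY_i,\qquad\dv J=F_i(\dv Y_i-\mu_i)+F_i(\Delta w_i+\mu_i).
\]
Because $F_i$ commutes with $e^{w_iF_i}$, its $H$-norm equals its $H_2$-norm, however large $w_i$ is. Therefore
\[
\cD_\Omega(H,J)\leq\cD'(H_2,J_2)+\sum_i|F_i|\,\|\Delta w_i+\mu_i\|_{L^1(\Omega)}<\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx} when $m=2$]
Choose arcs $\Gamma_i$ for the balls $B_i$. Thicken the sets $B_i\cup\Gamma_i$ to open discs $U_i$ with smooth boundaries and disjoint closures in $W$, each having a boundary point $p_i\notin\overline\Omega$. We treat one disc $U$ at a time and drop the index.

By the Riemann mapping theorem there is a conformal coordinate $x+\sqrt{-1}y$ which maps $U$ onto a half plane $\{y>-y_0\}$. It extends to a homeomorphism of the closures, and we normalize it so that $p$ goes to infinity and $B\subset\{y>0\}$. Since $p\notin\overline\Omega$, there is a $T$ with $\overline\Omega\cap U\subset\{|x|<T,\ y<T\}$.

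For small $\eta>0$ we shall change the pair in $\{y>-2\eta\}$ so that its defect on the rectangle $\{|x|\leq T,\ -2\eta\leq y\leq T\}$ is $O(\eta)$. The closure of $\{y>-2\eta\}$ in $M$ meets $\partial U$ only at $p$, so the new pair will be smooth near $\overline\Omega$. Together with \eqref{eq:vitali}, this will prove the proposition. We use the Euclidean metric, with $\star dx=dy$ and $\star dy=-dx$.

\emph{Step 1: triangular form.} Fix a flat frame on $U$. Any metric can be written uniquely as $H=N^*e^aN$, with $N$ upper triangular and unipotent, and $a$ real and diagonal. The form $\omega=dN\,N^{-1}$ is strictly upper triangular, and
\begin{equation}\label{eq:tri}
\Theta_H=N^{-1}\big(da+\omega+e^{-a}\omega^*e^a\big)N,\qquad|N^{-1}ZN|_H^2=\sum_{k,l}e^{a_k-a_l}|Z_{kl}|^2
\end{equation}
for any matrix $Z$. The two terms involving $\omega$ are $H$-adjoint, so they have the same norm.

From now on $N$ and $a$ are the factors of $H_0$. After a compactly supported $C^2$-small change of $a$, which preserves \eqref{eq:vitali}, we may assume that $a$ is a polynomial near the segment $\{|x|\leq T+1,\ y=0\}$. Let $a_1$ be the diagonal harmonic polynomial with the same value and the same $y$-derivative as $a$ on this segment. Let $v_1$ be a conjugate polynomial, so that $\star dv_1=da_1$.

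Choose a matrix function $Q$ with $\partial_xQ=\Theta_0(\partial_y)$. Then $\Theta_0=\star dQ+X\,dx$ for a matrix function $X$. Put $R(x)=(Q-N^{-1}v_1N)(x,0)$. By \eqref{eq:tri}, the diagonal part of $NR'N^{-1}$ on the segment is $\partial_ya-\partial_xv_1=0$. So there
\[
R'=N^{-1}(q^++q^-)N ,
\]
where $q^+(x)$ and $q^-(x)$ denote the strictly upper and strictly lower triangular parts of $NR'N^{-1}$. All these data are now fixed, and the estimates below are for $|x|\leq T$.

\emph{Step 2: separating the two triangular parts.} Let $\lambda=\eta^{-2}$. Let $\beta^\pm\geq0$ be smooth $2\pi$-periodic functions of mean one, with $\beta^\pm$ supported where $\pm\cos\geq\frac12$. Put
\begin{align*}
N_1(x)&=N\Big(\int_0^x\beta^+(\lambda\tau)\,d\tau,\ 0\Big),\\
R_1(x)&=R(0)+\int_0^xN_1^{-1}\big(\beta^+(\lambda\tau)q^++\beta^-(\lambda\tau)q^-\big)N_1\,d\tau,\\
Q_1&=N_1^{-1}v_1N_1+R_1 .
\end{align*}
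The first derivatives of $N_1$ and $R_1$ are bounded. Since $\beta^\pm-1$ have bounded primitives, $N_1-N(\cdot,0)=O(1/\lambda)$, and then $R_1-R=O(1/\lambda)$ by an integration by parts. So on the layer $-2\eta\leq y\leq0$ we have
\[
(N_1,a_1,Q_1)-(N,a,Q)=O(\eta).
\]
Let $0\leq\kappa(y)\leq1$ be smooth, with $\kappa=0$ for $y\leq-2\eta$, $\kappa=1$ for $y\geq-\eta$, and $|\kappa'|\leq C/\eta$. Then
\[
(\tilde N,\tilde a,\tilde Q)=\kappa(N_1,a_1,Q_1)+(1-\kappa)(N,a,Q)
\]
is bounded in $C^1$ on the layer, independently of $\eta$. Finally put
\[
\xi=\mathrm{diag}(1,2,\dots,n),\qquad w=\kappa e^{\lambda y}\cos\lambda x,\qquad w^c=\kappa e^{\lambda y}\sin\lambda x,
\]
and define
\[
H=\tilde N^*e^{\tilde a+w\xi}\tilde N,\qquad J=\star d\big(\tilde Q+w^c\tilde N^{-1}\xi\tilde N\big)+(1-\kappa)X\,dx .
\]
This pair equals $(H_0,\Theta_0)$ for $y\leq-2\eta$. Its divergence term $\dv J=(1-\kappa)\partial_xX$ is bounded, and vanishes for $y\geq-\eta$.

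\emph{Step 3: the defect.} On the layer $|w|,|w^c|\leq1$, so $H$ is uniformly comparable with $I$. Also $\star dw^c-dw=O(\eta^{-1}e^{-1/\eta})$, since it vanishes where $\kappa'=0$. Thus $J$ and $\Theta_H$ are both equal to $\tilde N^{-1}\xi\tilde N\,dw+O(1)$. The layer therefore contributes $O(\eta)$ to the defect.

For $0\leq y\leq T$ put $u=a_1+w\xi$, $v=v_1+w^c\xi$ and $\omega_1=dN_1\,N_1^{-1}$. Here $\star dv=du$, $H=N_1^*e^uN_1$ and $J=\star d(N_1^{-1}vN_1+R_1)$. By \eqref{eq:tri},
\[
N_1(J-\Theta_H)N_1^{-1}=\star[v,\omega_1]-\omega_1-e^{-u}\omega_1^*e^u+\big(\beta^+(\lambda x)q^++\beta^-(\lambda x)q^-\big)dy .
\]
The terms $[v,\omega_1]$, $\omega_1$ and $\beta^+q^+$ are strictly upper triangular and are supported where $w\geq\frac12e^{\lambda y}$. There $e^{u_k-u_l}\leq C\exp(-\frac12e^{\lambda y})$ for $k<l$. The third term has the same norm as the second. The term $\beta^-q^-$ is strictly lower triangular and is supported where $w\leq-\frac12e^{\lambda y}$. There the same bound holds for $k>l$. The entries of $\omega_1$ and $q^\pm$ are bounded, and those of $v$ are $O(e^{\lambda y})$. Hence
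\[
|J-\Theta_H|_H^2\leq Ce^{2\lambda y}\exp\big(-\tfrac12e^{\lambda y}\big).
\]
The integral of this over $\{|x|\leq T,\ 0\leq y\leq T\}$ is $O(1/\lambda)$, which finishes the proof.
\end{proof}

\section{Enlarging the domain and the proof of Theorem~\ref{thm:Runge}}\label{sec:runge}

\begin{prop}\label{prop:step}
Let $A$ be a Runge set and let $H_0$ be harmonic near $A$. For every compact $Z\subset M$ and every $\eps>0$ there is a harmonic metric $H$ on a neighborhood of $A\cup Z$ with $\sup_A\dist(H,H_0)\leq\eps$.
\end{prop}

\begin{proof}
We may assume $A\neq M$. Using a cutoff, we may also assume that $H_0$ is a metric on all of $M$, harmonic on an open set $O\supset A$. Choose a connected smooth domain $\Omega\Subset M$ which contains $Z\cup\partial A$ and meets $M\setminus A$. Then $\Gamma=\partial\Omega\setminus A$ is a union of components of $\partial\Omega$. It is nonempty, because no component of $M\setminus A$ is relatively compact.

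For the same reason, each point of the compact set $\overline\Omega\setminus O$ can be joined within $M\setminus A$ to a point outside $\overline\Omega$. So there is an open set $W\supset\overline\Omega\setminus O$, with compact closure in $M\setminus A$, all of whose components meet $M\setminus\overline\Omega$. Fix $W$. Proposition~\ref{prop:approx} gives a pair $(\tilde H,J)$ whose defect $\cD$ on $\Omega$ is as small as we like. It equals $(H_0,\Theta_{H_0})$ outside $W$, so it is defined near $\overline\Omega\cup A$.

For large $j$, the set $\Omega_j=\Omega\cup(A\cap M_j)$ is open, with smooth boundary $\Gamma\cup(A\cap\partial M_j)$. The defect of the pair on $\Omega_j$ is still $\cD$. By (F1), let $H_j$ be harmonic on $\Omega_j$ and equal to $\tilde H$ on $\partial\Omega_j$. Put $u_j=\dist(H_j,\tilde H)$. By \eqref{eq:sub}, $u_j$ is subharmonic on $\Omega_j\setminus\overline W$. The compact set $\partial A$ lies in $\Omega\setminus\overline W$. So Proposition~\ref{prop:stab} and (F4), with $p=\frac12$, give
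\[
\sup_{\partial A}u_j\leq C\cD^{1/2},
\]
where $C$ depends neither on $j$ nor on the pair. Fix the pair so that the right side is at most $\eps$. By the maximum principle, $u_j\leq\eps$ on $A\cap M_j$.

In particular $u_j\leq\eps$ on $\partial\Omega$. Since $\Delta u_j\geq-4|K(\tilde H)|$, the $u_j$ are uniformly bounded on $\Omega$ as well. By (F2), a subsequence of the $H_j$ converges to a harmonic metric on the open set $\Omega\cup A$. This metric has the required property, because $\tilde H=H_0$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Runge}]
Put $A_0=A$. Let $A_k$ be the union of $A_{k-1}\cup\overline{M_k}$ with the relatively compact components of its complement. All but finitely many of these components lie in a given compact neighborhood of the boundary of $A_{k-1}\cup\overline{M_k}$. Hence $A_k$ is a Runge set and $A_k\setminus A_{k-1}$ is relatively compact.

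Starting from $H_0$, Proposition~\ref{prop:step} gives metrics $H_k$, harmonic near $A_k$, with
\[
\sup_{A_{k-1}}\dist(H_k,H_{k-1})\leq2^{-k}\eps .
\]
Since $\overline{M_k}\subset A_k$, they converge locally uniformly to a metric $H$ on $M$. It is smooth and harmonic by (F2), and $\sup_A\dist(H,H_0)\leq\eps$. Taking $A=\emptyset$ gives Corollary~\ref{cor:all}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{Bi} O. Biquard, \emph{Fibr\'es de Higgs et connexions int\'egrables: le cas logarithmique (diviseur lisse)}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 41--96.

\bibitem{BB} O. Biquard and P. Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. 140 (2004), 179--204.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

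\bibitem{Ch} S.-Y. Cheng, \emph{Liouville theorem for harmonic maps}, Proc. Sympos. Pure Math. 36 (1980), 147--151.

\bibitem{CJY} T. C. Collins, A. Jacob and S.-T. Yau, \emph{Poisson metrics on flat vector bundles over non-compact curves}, Comm. Anal. Geom. 27 (2019); arXiv:1403.7825. Numbering refers to the preprint.

\bibitem{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem{DM} G. Daskalopoulos and C. Mese, \emph{Infinite energy harmonic maps from Riemann surfaces to CAT(0) spaces}, arXiv:2210.11434.

\bibitem{Do1} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. 55 (1987), 127--131.

\bibitem{Do2} S. K. Donaldson, \emph{Boundary value problems for Yang-Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem{GSZ} J. Geng, Z. Shen and X. Zhang, \emph{Hermitian-Poisson metrics on projectively flat complex vector bundles over non-compact Gauduchon manifolds}, arXiv:2507.10973.

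\bibitem{Ha} R. S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{JZ} J. Jost and K. Zuo, \emph{Harmonic maps of infinite energy and rigidity results for representations of fundamental groups of quasiprojective varieties}, J. Differential Geom. 47 (1997), 469--503.

\bibitem{La} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{Lo} J. Loftin, \emph{Affine Hermitian-Einstein metrics}, Asian J. Math. 13 (2009), 101--130.

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.

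\bibitem{Mo1} T. Mochizuki, \emph{Kobayashi-Hitchin correspondence for tame harmonic bundles II}, Geom. Topol. 13 (2009), 359--455.

\bibitem{Mo2} T. Mochizuki, \emph{Kobayashi-Hitchin correspondence for analytically stable bundles}, Trans. Amer. Math. Soc. 373 (2020), 551--596.

\bibitem{NR} L. Ni and H. Ren, \emph{Hermitian-Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. 353 (2001), 441--456.

\bibitem{Sa} N. Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and anti-de Sitter 3-manifolds}, J. Differential Geom. 124 (2023), 553--598.

\bibitem{Si1} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Si2} C. T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

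\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{WZ} D. Wu and X. Zhang, \emph{Poisson metrics and Higgs bundles over noncompact K\"ahler manifolds}, arXiv:2109.01776.

\end{thebibliography}

\end{document}
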